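\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{mcor}[mtheorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\SU}{\textup{SU(3)}}
\newcommand{\Sp}{\textup{Sp(2)}}
\newcommand{\gtwo}{\ensuremath{\textup{G}_2}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ttau}{\tilde\tau}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Complete Laplacian expanders and shrinkers]{Cohomogeneity-one solitons in Laplacian flow:\\ complete expanders and shrinkers}
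\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Haskins--Nordstr\"om classification of complete \SU-invariant steady Laplacian solitons on $\Lambda^2_-\CP^2$ to every positive dilation constant. In the half-plane of smoothly-closing expanders, a curve of complete solitons with quadratic-exponential volume growth separates the asymptotically conical solitons from the incomplete ones. The asymptotic cone determines the expander, and we find exactly which cones occur. This proves two conjectures of Haskins--Juneman--Nordstr\"om, including the existence of expanders that flow out of the cone formed by the known explicit shrinker.

We also prove that the explicit shrinker is, up to scale, the only complete \Sp-invariant shrinker. The corresponding statement for \SU\ is false: there are uncountably many complete \SU-invariant gradient shrinkers on $\Lambda^2_-\CP^2$ that are distinct up to scale.
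\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Laplacian solitons}
Bryant's Laplacian flow \cite{Bryant} deforms a closed \gtwo-structure by $\partial_t\varphi=\Delta_\varphi\varphi$. Its self-similar solutions come from \emph{Laplacian solitons}, the triples $(\varphi,X,\lambda)$ with
\[
d\varphi=0,\qquad \Delta_\varphi\varphi=\lambda\varphi+\mathcal L_X\varphi .
\]
A soliton is a shrinker, steady or an expander according as $\lambda$ is negative, zero or positive. Asymptotically conical (AC) shrinkers model the formation of conical singularities, and AC expanders model their resolution. For recent work on the general theory see \cite{HKP,LMZ}.

\subsection{Cohomogeneity-one solitons}
We consider solitons for which $\varphi$ and $X$ are invariant under \SU, with principal orbit $\SU/\mathbb T^2$, or under \Sp, with principal orbit $\CP^3$. In the first case
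\[
g_\varphi=dt^2+f_1^2g_1+f_2^2g_2+f_3^2g_3,\qquad X=u\,\partial_t,
\]
where $f_i$ is the size of the fibre $\Sph^2_i$ of the $i$th fibration $\SU/\mathbb T^2\to\CP^2$. The \Sp-invariant equations are the special case $f_2=f_3$. All these solitons are gradient.

Building on Cleyton--Swann \cite{CS}, Haskins and Nordstr\"om \cite{HN} showed that for each $\lambda$ the solutions that close smoothly on the zero section of $\Lambda^2_-\CP^2$ form a family $\cS^\lambda_{b,c}$, with $b>0$ and $c\in\R$. Here $b$ is the size of the zero section and $c$ measures the torsion along it. Up to discrete symmetries every complete invariant soliton lies in this family, and the \Sp-invariant ones, which live on $\Lambda^2_-\Sph^4$, correspond to $c=0$. The problem is to decide which members are complete.

The main theorem of \cite{HN} does this for $\lambda=0$. The solution $\cS^0_{b,c}$ is AC if $|c|<3b/\sqrt2$, complete with exponential volume growth if $|c|=3b/\sqrt2$, and incomplete otherwise. The same paper finds an explicit complete AC shrinker,
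\begin{equation}\label{eq:explicit}
f_1=t,\qquad f_2^2=f_3^2=b^2+\tfrac14t^2,\qquad c=0,\qquad \lambda b^2=-\tfrac94 .
\end{equation}

Haskins, Juneman and Nordstr\"om \cite{HJN} then settled the case $\lambda>0$, $c=0$. All these expanders are AC, and they correspond bijectively to the closed cones with $f_1<f_2=f_3$. For $c\ne0$ they conjectured that there is a $1$-parameter family of complete expanders of quadratic-exponential volume growth, and that some AC expander has the same cone as \eqref{eq:explicit}. They left open the classification of complete \Sp-invariant shrinkers \cite[\S1.4]{HJN}.

\subsection{Main results of the paper}

\subsubsection*{Expanders}
A closed invariant cone is given by $f_i=\ell_it$ with $6\ell_1\ell_2\ell_3=\sum\ell_i^2$. Setting $p_i=\ell_i^2/\sum\ell_j^2$ identifies the set of these cones with the open triangle
\[
\cT=\{p\in\R^3_{>0} : p_1+p_2+p_3=1\},
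\]
whose centre is the torsion-free cone. We call a non-steady soliton \emph{AC} if $f_i=\ell_i(t-t_0)+O(t^{-1})$ as $t\to\infty$ for such a cone and some $t_0$.

\begin{mtheorem}\label{thm:A}
Fix $\lambda>0$. There is a continuous, strictly increasing function $c_*\colon\R_{>0}\to\R_{>0}$, with $c_*(b)/b\to3/\sqrt2$ as $b\to0$, such that the following hold.
\begin{enumerate}
\item If $|c|<c_*(b)$, then $\cS^\lambda_{b,c}$ is complete and AC.
\item If $c=c_*(b)$, then $\cS^\lambda_{b,c}$ is complete, and as $t\to\infty$
\[
\frac{f_1}{f_2}\to1,\qquad tf_3\to\frac3\lambda,\qquad \frac{\log(f_1f_2f_3)}{t^2}\to\frac\lambda6,\qquad \frac{\operatorname{Scal}}{t^2}\to-\frac{\lambda^2}3 .
\]
For $c=-c_*(b)$ the same holds with $f_2$ and $f_3$ exchanged.
\item If $|c|>c_*(b)$, then $\cS^\lambda_{b,c}$ is incomplete.
\end{enumerate}
\end{mtheorem}

This lists all complete \SU-invariant expanders, and (ii) proves the first conjecture above. Since $b\to0$ is equivalent by scaling to $\lambda\to0$, the steady threshold of \cite{HN} appears as the limiting slope of $c_*$.

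Let $\Omega=\{(b,c):|c|<c_*(b)\}$, and let $\Phi(b,c)\in\cT$ be the asymptotic cone of $\cS^\lambda_{b,c}$.

\begin{mtheorem}\label{thm:B}
For each $\lambda>0$, the map $\Phi$ is a $C^1$ diffeomorphism from $\Omega$ onto
\[
\cC=\{p\in\cT : p_1<\max(p_2,p_3)\}.
\]
\end{mtheorem}

A cone over $\SU/\mathbb T^2$ can be filled in by $\Lambda^2_-\CP^2$ in three ways, according to which sphere $\Sph^2_i$ collapses. Cyclic permutations of the indices are induced by diffeomorphisms, so Theorem~\ref{thm:B} has the following immediate consequence.

\begin{mcor}\label{cor:C}
Fix $\lambda>0$ and a closed cone $(\ell_1,\ell_2,\ell_3)$. A complete invariant expander that is asymptotic to this cone and collapses $\Sph^2_i$ exists if and only if $\ell_i<\max_j\ell_j$, and it is then unique. In particular:
\begin{enumerate}
\item every closed \SU-invariant cone except the torsion-free one is the asymptotic cone of a complete invariant expander;
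\item the cone $(1,\frac12,\frac12)$ of the shrinker \eqref{eq:explicit} is the asymptotic cone of exactly two such expanders, one collapsing $\Sph^2_2$ and the other $\Sph^2_3$.
\end{enumerate}
\end{mcor}

Part (ii) proves the second conjecture \cite[\S1.3]{HJN}. As explained there, it gives a Laplacian flow that contracts one $\CP^2$ to a conical point and then expands a topologically different one, realising a transition considered by Atiyah--Witten \cite{AW}.

\subsubsection*{Shrinkers}
Here the two symmetry groups behave very differently.

\begin{mtheorem}\label{thm:D}
Up to scale and discrete symmetries, \eqref{eq:explicit} is the only complete \Sp-invariant Laplacian shrinker.
\end{mtheorem}

\begin{mtheorem}\label{thm:E}
For all $\lambda<0$ and $b>0$ with $\lambda b^2\neq-\frac94$, there exists $c>0$ such that $\cS^\lambda_{b,c}$ is a complete shrinker on $\Lambda^2_-\CP^2$. Its soliton vector field is also complete.
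\end{mtheorem}

The number $\lambda b^2$ is scale-invariant, so Theorem~\ref{thm:E} gives uncountably many invariant shrinkers that are distinct up to scale. Each generates an ancient solution of the flow.

\begin{remark*}
Theorem~\ref{thm:E} is an existence result, not a classification. We do not determine the set of admissible $c$ or the asymptotic geometry of these shrinkers. In particular we do not know whether \eqref{eq:explicit} is the only AC \SU-invariant shrinker.
\end{remark*}

\subsection{Organisation of the paper}
Section~\ref{s:ode} rewrites the soliton equations as the motion of a point in $\cT$, and describes the solutions that reach $\partial\cT$.

Section~\ref{s:forward} proves the key a priori estimate for smoothly-closing expanders and shows that they have three possible ends. The sign of the monotone quantities $\ttau_i$ distinguishes these ends, as it does in the \Sp-invariant analysis of \cite{HJN}.

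In Section~\ref{s:expanders} we use the estimate to show that the linearised equations are tridiagonal and cooperative. Such systems preserve the positivity of minors as well as of components, an idea due to Schwarz \cite{Schwarz}; see also Smillie \cite{Smillie}. Positivity of components leads to Theorem~\ref{thm:A}, and positivity of minors to Theorem~\ref{thm:B}.

Section~\ref{s:sp2} proves Theorem~\ref{thm:D} by a convexity argument and a barrier argument. Section~\ref{s:su3} proves Theorem~\ref{thm:E} by shooting between two different kinds of incomplete solution.

\section{The ODE system and its smoothly-closing solutions}\label{s:ode}

After recalling what we need from \cite{HN}, we introduce the variables used throughout the paper. We then study dependence on parameters and finite extinction. The sign of $\lambda$ is arbitrary in this section.

\subsection{The soliton equations}
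Let $\tau_i$ be the components of the torsion $2$-form, and put
\[
\Sigma=2f_1f_2f_3,\qquad A=f_1^2+f_2^2+f_3^2,\qquad \ttau_i=\tau_i-uf_i^2 .
\]
By \cite[\S\S4--5]{HN} the soliton equations are
\begin{equation}\label{eq:soliton}
\begin{gathered}
\Sigma'=A,\qquad \ttau_i'=\lambda f_i^2,\qquad \textstyle\sum\ttau_i=\lambda\Sigma,\\
(\log f_i^2)'=\frac{\ttau_i}{f_i^2}+u+\frac{2(A-2f_i^2)}{\Sigma},\qquad u=-\frac13\sum\frac{\ttau_i}{f_i^2},
\end{gathered}
\end{equation}
and the scalar curvature is $-\frac12\sum(u+\ttau_i/f_i^2)^2$. We write $t_*$ for the maximal existence time of a solution.

\begin{prop}[{\cite[\S\S4, 6, 8, 9]{HN}}]\label{prop:HN}\hfill
\begin{enumerate}
\item For $b>0$ and $c,\lambda\in\R$ there is a unique smoothly-closing solution $\cS^\lambda_{b,c}$ with $f_1=t+O(t^3)$, $f_2(0)=f_3(0)=b$ and $\ttau(0)=(0,c,-c)$. It is real analytic up to $t=0$, the function $f_1$ is odd, and $f_2(-t)=f_3(t)$.
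\item Up to discrete symmetries, the complete \SU-invariant solitons are the $\cS^\lambda_{b,c}$ with $t_*=\infty$. The complete \Sp-invariant solitons correspond to those with $c=0$, for which $f_2\equiv f_3$.
\item Changing the sign of $c$ exchanges the indices $2$ and $3$. The solution $\cS^\lambda_{b,c}$ is a rescaling of $\cS^{\lambda b^2}_{1,c/b}$.
\item If $0\le c<3/\sqrt2$, then $\cS^0_{1,c}$ is complete and $f_i/t\to\frac12$ for all $i$. If $c>3/\sqrt2$, then $t_*<\infty$, and as $t\to t_*$ we have $f_3\to0$ and $(f_3^2)'\to-\frac23c$, while $f_1/f_2$ and $f_2/f_1$ stay bounded.
\end{enumerate}
\end{prop}

\subsection{The system on the triangle}
Let $(i,j,l)$ denote a permutation of $(1,2,3)$, and let a dot denote the derivative with respect to $s=\log\Sigma$. The singular orbit is at $s=-\infty$, and we write $s_*$ for the maximal existence time in $s$. Set
\[
p_i=\frac{f_i^2}{A},\qquad P=p_1p_2p_3,\qquad h=\frac{dt}{ds}=\frac\Sigma A,\qquad K=\lambda h^2,\qquad |p|^2=\sum p_i^2 .
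\]
Then $p\in\cT$, and
\begin{equation}\label{eq:h}
h^3=4\Sigma P,\qquad f_i^2=\frac{\Sigma p_i}{h}=\frac{h^2}{4p_jp_l}.
\end{equation}
The equations \eqref{eq:soliton} become
\begin{equation}\label{eq:taup}
\dot{\ttau}_i=\lambda\Sigma p_i,\qquad \dot p_i=h^2\Big(\frac{\ttau_i}\Sigma-\lambda p_i\Big)+4p_i(|p|^2-p_i).
\end{equation}
For $\lambda\ne0$ put $\sigma_i=\ttau_i/\lambda$ and $x_i=\sigma_i/\Sigma$. Then $\sum x_i=1$, each $\sigma_i$ increases, and
\begin{equation}\label{eq:xp}
\dot x_i=p_i-x_i,\qquad \dot p_i=K(x_i-p_i)+4p_i(|p|^2-p_i).
\end{equation}
On $\cS^\lambda_{b,c}$, the function $x_i$ is the average of $p_i$ over $[0,\Sigma]$ plus $\ttau_i(0)/\lambda\Sigma$. We note that
\begin{equation}\label{eq:diff}
\tfrac{d}{ds}(p_i-p_j)=K(x_i-x_j)-\big(K+4(p_i+p_j-|p|^2)\big)(p_i-p_j).
\end{equation}
We also use $y_i=-h\ttau_i/f_i^2=-Kx_i/p_i$ and $\bar y=\sum y_i$. These satisfy $\sum p_iy_i=-K$, $u=\bar y/3h$ and
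\begin{equation}\label{eq:y}
\frac{\dot h}h=4|p|^2-1-K-\frac{\bar y}3,\qquad
\dot y_i=-K+y_i\Big(y_i-\frac23\bar y+4|p|^2+4p_i-3-K\Big).
\end{equation}

A linear system $\dot Y=\cA(s)Y$ is \emph{cooperative} if the off-diagonal entries of $\cA$ are nonnegative. If all components of a solution are nonnegative at some time, they remain so, and any positive component remains positive. The same holds after adding a nonnegative forcing term.

\subsection{Dependence on the parameters}
Put $\eps=b^{-2}$, $\gamma=c\eps$, $z=\eps\Sigma/2$ and $\delta=p_2-p_3$. Write $p_1=\frac12\eps z^2\hat p$. Denote the averages of $p_1$ and $\delta$ over $[0,\Sigma]$ by $\frac12\eps z^2\hat x$ and $\chi$. Then $h=z\hat h$ with $\hat h^3=4\hat p\,p_2p_3$, and \eqref{eq:taup} becomes
\begin{equation}\label{eq:hat}
\begin{aligned}
z\hat p_z&=K(\hat x-\hat p)+\hat p\,(2\delta^2-8p_1+6p_1^2), & z\hat x_z&=\hat p-3\hat x,\\
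z\delta_z&=\gamma z\hat h^2+K(\chi-\delta)-4\delta(1-p_1-|p|^2), & z\chi_z&=\delta-\chi,
\end{aligned}
\end{equation}
with $(\hat p,\hat x,\delta,\chi)=(1,\frac13,0,0)$ at $z=0$.

This system makes sense, and is analytic, for all real $(\eps,\gamma,\lambda)$, including $\eps=0$. Its linearisation in the unknowns at the initial point is independent of the parameters and has eigenvalues $0,-3,-2,-1$. So there is a unique formal power series solution, and the majorant method shows that it converges locally uniformly in the complexified parameters. Hence the solution is jointly analytic in $(z,\eps,\gamma,\lambda)$ near $z=0$, and therefore for as long as it exists. The first terms are
\begin{equation}\label{eq:series}
\delta=\tfrac13\gamma z+O(z^2),\qquad \hat p=1+\kappa z^2+O(z^3),\qquad \hat x=\tfrac13+\tfrac15\kappa z^2+O(z^3),
\end{equation}
where $\kappa=\frac19\gamma^2-\frac13\lambda-2\eps$.

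\subsection{Finite extinction}
Let $\cU_l$ be the set of $(b,c,\lambda)$ for which $s_*<\infty$ and $p_l\to0$ as $s\to s_*$.

\begin{lemma}\label{lem:extinct}\hfill
\begin{enumerate}
\item If $s_*<\infty$, then $t_*<\infty$, $h\to0$, and $(b,c,\lambda)$ lies in exactly one $\cU_l$. For this $l$ we have $\ttau_l(s_*)<0$.
\item Each $\cU_l$ is open.
\item For fixed $b$ and $\lambda$, we have $(b,c,\lambda)\in\cU_3$ for all large $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $s_*<\infty$, then $h$ and the right-hand sides of \eqref{eq:taup} are bounded as $s\to s_*$. So $t_*<\infty$, and $\ttau$ and $p$ have limits. The limit of $p$ lies in $\partial\cT$, so $h\to0$. Near $s_*$ we have $h^2\le C(p_i+p_j)^{4/3}$, so $|\dot p_i+\dot p_j|\le C(p_i+p_j)$, and $p_i+p_j$ cannot tend to $0$. Thus exactly one $p_l$ tends to $0$.

With $q=p_l^{1/3}$ as a variable, \eqref{eq:taup} extends analytically across $q=0$, since
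\[
3\dot q=(4\Sigma p_ip_j)^{2/3}\Big(\frac{\ttau_l}\Sigma-\lambda q^3\Big)+4q(|p|^2-q^3),\qquad \dot{\ttau}_l=\lambda\Sigma q^3 .
\]
The set $\{q=\ttau_l=0\}$ is invariant, so it cannot be reached in finite time. Hence $\ttau_l(s_*)<0$ and the solution crosses $q=0$ transversally. So do all nearby solutions. This proves (i) and (ii).

The system \eqref{eq:hat} is invariant under $(z,\eps,\gamma,\lambda)\mapsto(Lz,L^{-2}\eps,L^{-1}\gamma,L^{-2}\lambda)$. So letting $c\to\infty$ amounts to letting $(\eps,\gamma,\lambda)\to(0,1,0)$. At this limit $p_1=K=0$, $\delta>0$ and $\dot{\hat p}=2\delta^2\hat p$. Therefore $q=p_3^{1/3}$ satisfies
\[
3\dot q=-\tfrac12z(4\hat p\,p_2)^{2/3}+4\delta p_2q\le4-\tfrac12z .
\]
It follows that $q$ reaches $0$ at a finite value of $z$, transversally. In the variables $(\hat p,\hat x,q,\chi)$ the system is analytic across $q=0$, so the same happens for all nearby parameters. This proves (iii).
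\end{proof}

\section{Forward-time behaviour of smoothly-closing expanders}\label{s:forward}

In this section and the next, $\lambda>0$ is fixed and we write $\cS_{b,c}$ for $\cS_{b,c}^\lambda$. By symmetry we may take $c\ge0$. We first prove an estimate valid for all these solutions, complete or not, and then describe their ends.

\subsection{An a priori estimate}
Define
\[
E_i=\lambda\Sigma(x_i-p_i),\qquad e_i=\frac{E_i}h,\qquad \psi_i=\frac{p_i-p_j}{p_l}+\frac{p_i-p_l}{p_j}.
\]
Then $\sum e_i=0$, $K(x_i-p_i)=4Pe_i$ and $p_i(p_i-|p|^2)=P\psi_i$. So \eqref{eq:h} and \eqref{eq:xp} give
\begin{equation}\label{eq:E}
\dot p_i=4P(e_i-\psi_i),\qquad \dot E_i=K(h\psi_i-E_i),\qquad \frac{3\dot h}h=12|p|^2-3+4\sum_i e_ip_jp_l .
\end{equation}

\begin{prop}\label{prop:apriori}
For $c\ge0$, the solution $\cS_{b,c}$ satisfies
\[
p_2\ge p_1,\qquad p_2\ge p_3,\qquad e_1\le1,\qquad e_3\le1
\]
throughout its lifetime. If $c>0$ and $p_2\le\frac12$ at some time, then $h$ increases from then on.
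\end{prop}

\begin{proof}
By continuity we may assume $c>0$. For $i=1,3$, the pair $(x_2-x_i,p_2-p_i)$ is positive near the singular orbit and solves a cooperative system by \eqref{eq:diff}. So $p_2>p_1$ and $p_2>p_3$. In particular $\psi_1<1$ and $\psi_3<1$.

We claim that at any time
\begin{equation}\label{eq:hincr}
e_1\le1,\quad e_3\le1,\quad e_2\le2\qquad\Longrightarrow\qquad \dot h>0 .
\end{equation}
The claim is symmetric in the indices $1$ and $3$, so suppose $p_3\le p_1$. Eliminating $e_3$ from \eqref{eq:E} gives
\begin{align*}
3\dot h/h&=12|p|^2-3-4e_1p_2(p_1-p_3)-4e_2p_1(p_2-p_3)\\
&\ge9(p_2-p_1)^2-2(p_2-p_1)p_3+9p_3^2>0 .
\end{align*}

Near the singular orbit $p_2>\frac12$ and $E_1,E_3<0$, by \eqref{eq:series}. While $p_2\ge\frac12$ we have $p_2-p_1\ge p_3$ and $p_2-p_3\ge p_1$, so $\psi_1,\psi_3<0$. Hence $E_1$ and $E_3$ stay negative. If $p_2$ never reaches $\frac12$, we are done.

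Otherwise let $s_1$ be the first time at which $p_2=\frac12$. Put $\alpha=2p_2-1$ and $\omega=p_1^{-1}+p_3^{-1}$, so that $\psi_2=2+\omega\alpha$. Since $\dot p_2(s_1)\le0$, we have $e_2(s_1)\le2$, and so $\dot h(s_1)>0$. Let $[s_1,s_2)$ be the maximal interval on which $\dot h>0$. On this interval
\[
\tfrac d{ds}(E_i-h)\le-K(E_i-h)\qquad(i=1,3),
\]
so $e_1,e_3\le1$. Moreover $\alpha$ and $\beta=E_2-2h$ satisfy
\[
\dot\alpha=8P(\beta/h-\omega\alpha),\qquad \dot\beta=K(h\omega\alpha-\beta)-2\dot h .
\]
This is a cooperative system with nonpositive forcing and nonpositive initial data. So $\beta\le0$, that is, $e_2\le2$. If $s_2<s_*$, then \eqref{eq:hincr} gives $\dot h(s_2)>0$, contradicting maximality. Hence $s_2=s_*$.
\end{proof}

\subsection{The three types of end}

\begin{lemma}\label{lem:AC}
Suppose that all $x_i$ and $p_i$ are at least $\eta>0$ at time $s_1$. Then this remains true, $s_*=t_*=\infty$, and the soliton is AC. Its cone $\Phi$ satisfies
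\[
|x(s)-\Phi|\le C(\eta,\lambda)e^{-2s/3}\qquad(s\ge s_1),
\]
and $|x-p|=O(e^{-2s/3})$ as $s\to\infty$.
\end{lemma}

\begin{proof}
We have $|p|^2\ge\min p_i$. So by \eqref{eq:xp}, whichever of the six functions $x_i,p_i$ is smallest has nonnegative derivative, and their minimum is nondecreasing. Hence $s_*=\infty$ and $K\ge C^{-1}e^{2s/3}$.

The vector $d=p-x=\dot x$ is bounded and satisfies $\dot d=-Kd+O(1)$. This gives $d=O(e^{-2s/3})$ as $s\to\infty$. It also gives
\[
\tfrac d{ds}\big(e^{-2s/3}|d|\big)\le-C^{-1}|d|+Ce^{-2s/3},
\]
which integrates to $\int_s^\infty|d|\le Ce^{-2s/3}$. So $x$ and $p$ converge to a common limit $\Phi\in\cT$ at the stated rates.

By \eqref{eq:h}, $h=h_0e^{s/3}+O(e^{-s/3})$ for some $h_0>0$. Therefore $t-t_0=3h_0e^{s/3}+O(e^{-s/3})$ and $f_i=(\Phi_i/h_0)^{1/2}e^{s/3}+O(e^{-s/3})$, so the soliton is AC.
\end{proof}

\begin{prop}\label{prop:tri}
For $c\ge0$, exactly one of the following holds for $\cS_{b,c}$.
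\begin{enumerate}
\item $\sigma_3>0$ at some time. Then the soliton is complete and AC.
\item $\sigma_3<0$ always and $s_*=\infty$. Then $h\to0$, $\sigma_3\to0$, and the soliton is complete with the asymptotics of Theorem~\textup{\ref{thm:A}(ii)}.
\item $\sigma_3<0$ always and $s_*<\infty$. Then $(b,c,\lambda)\in\cU_3$, $h\to0$, and the soliton is incomplete.
\end{enumerate}
\end{prop}

\begin{proof}
The $\sigma_i$ increase strictly, and $\sigma_1,\sigma_2>0$. So the cases are exhaustive, (i) follows from Lemma~\ref{lem:AC}, and (iii) follows from Lemma~\ref{lem:extinct}.

In case (ii) we have $\int\Sigma p_3\,ds\le c/\lambda$, and $\frac d{ds}\log(\Sigma p_3)\le5$ by \eqref{eq:xp}. Together these force $\Sigma p_3\to0$. Since $h^3\le\Sigma p_3$, we get $h\to0$ and $K\to0$. Next, $x_1>0$ gives
\[
\dot p_1/p_1\ge-K+4(|p|^2-p_1)=4(1-p_1)(1-2p_1)+o(1).
\]
As $p_1\le p_2$, it follows that $p_1,p_2\to\frac12$. Since $x_1$ and $x_2$ are bounded, $y_1,y_2\to0$. Now $y_3>0$, and \eqref{eq:y} reads
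\[
\dot h/h=1-\tfrac13y_3+o(1),\qquad \dot y_3=y_3\big(\tfrac13y_3-1+o(1)\big)+o(1).
\]
Fix $\eta\in(0,3)$. If $y_3\ge3+\eta$ at a late time, then $y_3$ blows up at a finite value of $s$, which is impossible. If $y_3\le3-\eta$ at a late time, this inequality persists and $h\to\infty$, which is also impossible. So $y_3\to3$.

By \eqref{eq:h}, $f_3\sim h$, and hence $-\ttau_3\sim3h\to0$. Also $(-1/\ttau_3)'=\lambda f_3^2/\ttau_3^2\to\lambda/9$. Since $-1/\ttau_3\to\infty$, we conclude that $t_*=\infty$ and $h\sim3/\lambda t$. The remaining asymptotics follow from $s'=1/h$ and $h(u+\ttau_i/f_i^2)=\frac13\bar y-y_i$, whose limits are $1,1,-2$.
\end{proof}

\section{Complete \SU-invariant expanders and their asymptotic cones}\label{s:expanders}

We now compare different members of the family $\cS_{b,c}$ at equal values of $s$, that is, on orbits of equal volume. This leads to Theorems~\ref{thm:A} and~\ref{thm:B}.

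\subsection{Positivity for the linearised equations}
Regard the solution as a function of $(s,\eps,c)$, where $\eps=b^{-2}$, and set
\[
Y=\partial_\eps(x_1,p_1,-p_3,-x_3),\qquad Z=\partial_c(x_1,p_1,-p_3,-x_3),\qquad m_{ij}=Y_iZ_j-Y_jZ_i .
\]

\begin{prop}\label{prop:TP}
For $c>0$, all $Y_i$, all $Z_i$ and all $m_{ij}$ with $i<j$ are positive throughout the lifetime of $\cS_{b,c}$. For $c=0$ they are nonnegative, and $m_{14}>0$.
\end{prop}

\begin{proof}
Substitute $p_2=1-p_1-p_3$ and $K=\lambda(4e^sP)^{2/3}$ into \eqref{eq:xp}. Then
\[
\frac{\partial\dot p_1}{\partial p_3}=\frac23K(x_1-p_1)\Big(\frac1{p_3}-\frac1{p_2}\Big)-8p_1(p_2-p_3)=-\frac83p_1(p_2-p_3)(3-e_1),
\]
and likewise with $1$ and $3$ exchanged. So $Y$ and $Z$ solve $\dot Y=\cA Y$, where
\begin{equation}\label{eq:lin}
\cA=\begin{pmatrix}-1&1&0&0\\ K&B_{11}-K&B_{12}&0\\ 0&B_{21}&B_{22}-K&K\\ 0&0&1&-1\end{pmatrix},\qquad
\begin{aligned}B_{12}&=\tfrac83p_1(p_2-p_3)(3-e_1),\\ B_{21}&=\tfrac83p_3(p_2-p_1)(3-e_3).\end{aligned}
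\end{equation}
The matrix $B$ is $O(1+K|x-p|)$ when $p$ lies in a compact subset of $\cT$. By Proposition~\ref{prop:apriori}, $\cA$ is cooperative. Because $\cA$ is tridiagonal,
\[
\dot m_{ij}=(\cA_{ii}+\cA_{jj})m_{ij}+\sum_{\pm}\big(\cA_{i,i\pm1}m_{i\pm1,j}+\cA_{j,j\pm1}m_{i,j\pm1}\big).
\]
As $m_{ii}=0$, this is a cooperative system for the six minors with $i<j$.

It remains to check the signs as $\Sigma\to0$. For $c>0$, \eqref{eq:series} gives, componentwise,
\[
Y\sim\Big(\frac{\eps^2\Sigma^2}8,\ \frac{3\eps^2\Sigma^2}8,\ \frac{c\eps\Sigma}6,\ \frac{c\eps\Sigma}{12}\Big),\qquad
Z\sim\Big(\frac{c\eps^7\Sigma^4}{720},\ \frac{c\eps^7\Sigma^4}{144},\ \frac{\eps^2\Sigma}{12},\ \frac1{\lambda\Sigma}\Big).
\]
For small $\Sigma$ these are positive and $Z_i/Y_i$ increases strictly with $i$, as required. For $c=0$, nonnegativity follows by continuity. Also $m_{14}\sim\eps^2\Sigma/8\lambda$ and $\dot m_{14}\ge-2m_{14}$, so $m_{14}>0$.
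\end{proof}

\subsection{The threshold for completeness}

\begin{lemma}\label{lem:compare}
Suppose that $\cS_{b,c}$ is complete. If $b'\ge b$, $0<c'\le c$ and $(b',c')\ne(b,c)$, then $\cS_{b',c'}$ is AC.
\end{lemma}

\begin{proof}
Move along the segment from $(b,c)$ to $(b',c')$. By Proposition~\ref{prop:TP}, at each fixed $s$ both $p_3$ and $\sigma_3$ increase strictly along it, for as long as the solutions exist up to time $s$.

Fix $s_1$, and suppose that some point of the segment has $s_*\le s_1$. This is a closed condition, so there is a first such point. All earlier solutions satisfy $p_3\ge p_3(\,\cdot\,;b,c)$ on $(-\infty,s_1]$. By continuity so does this one, throughout its lifetime. This contradicts Proposition~\ref{prop:tri}(iii). Hence $s_*=\infty$ along the whole segment.

Now $\sigma_3(s;b',c')-\sigma_3(s;b,c)$ is positive and increasing in $s$. Moreover $\lim_{s\to\infty}\sigma_3(s;b,c)\ge0$ by Proposition~\ref{prop:tri}. So $\sigma_3(s;b',c')$ is eventually positive.
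\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Cases (i) and (iii) of Proposition~\ref{prop:tri} are open conditions on $(b,c)$. For fixed $b$, the first holds at $c=0$, and the second holds for large $c$ by Lemma~\ref{lem:extinct}. So case (ii) holds at some $c_*(b)>0$. By Lemma~\ref{lem:compare}, all smaller $c$ give AC solitons, all larger $c$ give incomplete ones, and $c_*$ is strictly increasing. Openness of cases (i) and (iii) makes $c_*$ continuous.

To find the limiting slope, recall that $\cS^\lambda_{b,ab}$ is a rescaling of $\cS^{\lambda b^2}_{1,a}$. If $a>3/\sqrt2$, then by Proposition~\ref{prop:HN}(iv) the steady solution $\cS^0_{1,a}$ has $s'=A/\Sigma=O((t_*-t)^{-1/2})$. So it has $s_*<\infty$. By Lemma~\ref{lem:extinct}(ii), $c_*(b)<ab$ for small $b$.

If $0<a<3/\sqrt2$, then $p_2\to\frac13$ on $\cS^0_{1,a}$. So for small $b$, the solution $\cS^{\lambda b^2}_{1,a}$ has $p_2<\frac12$ at some time. By Proposition~\ref{prop:apriori} its function $h$ does not tend to $0$. It is therefore AC, and $c_*(b)>ab$.
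\end{proof}

\subsection{The asymptotic cone map}

\begin{lemma}\label{lem:local}
The map $\Phi\colon\Omega\to\cT$ is a $C^1$ local diffeomorphism, and its image lies in $\cC$.
\end{lemma}

\begin{proof}
Take $c\ge0$. The estimates below are locally uniform in $(b,c)$, by Lemma~\ref{lem:AC}. Put
\[
M=\begin{pmatrix}Y_1&Z_1\\Y_4&Z_4\end{pmatrix},\qquad
R=\begin{pmatrix}Y_2&Z_2\\Y_3&Z_3\end{pmatrix}M^{-1}=\frac1{m_{14}}\begin{pmatrix}m_{24}&m_{12}\\m_{34}&m_{13}\end{pmatrix}.
\]
By Proposition~\ref{prop:TP}, $R$ is defined for all $s$ and has nonnegative entries. By \eqref{eq:lin},
\[
\dot M=(R-\mathrm{Id})M,\qquad \dot R=K(\mathrm{Id}-R)+BR+R-R^2 .
\]
As $s\to\infty$ we have $K\ge C^{-1}e^{2s/3}$, and $B$ is bounded by Lemma~\ref{lem:AC}. The entries of $R^2$ are nonnegative, so the sum $\varrho$ of the entries of $R$ satisfies $\dot\varrho\le2K-(K-C)\varrho$. Thus $R$ is bounded. Then $\dot R=K(\mathrm{Id}-R)+O(1)$, which gives $R-\mathrm{Id}=O(e^{-2s/3})$. So $M$ converges locally uniformly to an invertible matrix.

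Now $M$ is the Jacobian of $(\eps,c)\mapsto(x_1,-x_3)$. Using the symmetry $c\mapsto-c$, we conclude that $\Phi$ is a $C^1$ local diffeomorphism on all of $\Omega$. Its image is open. By Proposition~\ref{prop:apriori} the image lies in $\{p_1\le\max(p_2,p_3)\}$, whose interior is $\cC$.
\end{proof}

\begin{lemma}\label{lem:proper}
The map $\Phi\colon\Omega\to\cC$ is proper.
\end{lemma}

\begin{proof}
Suppose that $\Phi(b_n,c_n)\to\bar p\in\cC$. We must find a subsequence converging in $\Omega$. We may assume $c_n\ge0$. Then $\bar p_2\ge\bar p_3$, and so $\bar p_2>\bar p_1$. Choose $\eta>0$ such that all components of all $\Phi(b_n,c_n)$ are at least $4\eta$.

\emph{Step 1: there is an $s_1$, independent of $n$, with $x_i(s_1)\ge2\eta$ for all $i$.} By Proposition~\ref{prop:apriori}, for $i=1,3$ we have $x_i-p_i\le h/\lambda\Sigma\le\lambda^{-1}e^{-2s/3}$. Choose $s_1$ with $\lambda^{-1}e^{-2s_1/3}\le\eta$ and $C(\eta,\lambda)e^{-2s_1/3}<2\eta$. If $\min x_i(s_1)<2\eta$, then $\min x_i(s_2)=2\eta$ for some $s_2>s_1$. At that time all $p_i\ge\eta$. Lemma~\ref{lem:AC} gives $|x(s_2)-\Phi|<2\eta$, a contradiction.

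\emph{Step 2: $c_n$ and $b_n$ are bounded above.} Since $0<\sigma_3(s_1)<e^{s_1}-c_n/\lambda$, the $c_n$ are bounded. If $b_n\to\infty$ along a subsequence, then $\eps$, $\gamma$ and $z(s_1)$ tend to $0$ in \eqref{eq:hat}. So $x_1(s_1)=\frac12\eps z^2\hat x\to0$, contradicting Step 1.

\emph{Step 3: $b_n$ is bounded away from $0$.} Suppose that $b_n\to0$ along a subsequence. Then $c_n<c_*(b_n)\to0$. On $\cS^0_{1,0}$, the Bryant--Salamon solution \cite{BS}, all $p_i$ and their averages tend to $\frac13$. So there is an $L$ such that, for small $b$, the solution $\cS^{\lambda b^2}_{1,0}$ has all $x_i,p_i>\frac14$ at $\Sigma=L$. By Lemma~\ref{lem:AC}, rescaling and $Z_2\ge0$, the solution $\cS_{b_n,c_n}$ has $p_1\ge\frac14$ for $\Sigma\ge Lb_n^3$.

Put $\alpha=p_2-p_1\ge0$ and $\beta=x_2-x_1$, and fix $s_0$. For large $n$ and $s\ge s_0$ we have $p_1\ge\frac14$ and $\beta\le1+c_n/\lambda\Sigma\le2$. Since $|p|^2\le p_2$, \eqref{eq:diff} gives
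\[
\dot\alpha\le K(\beta-\alpha)-\alpha,\qquad\dot\beta=\alpha-\beta .
\]
So $\max(\alpha,\beta)$ is nonincreasing. Also $\dot\alpha\le2\lambda e^{2s/3}-\alpha$, because $K\le\lambda e^{2s/3}$. Integrating, we find for all $s\ge s_0$ that
\[
(\Phi_2-\Phi_1)(b_n,c_n)\le\max(\alpha,\beta)(s)\le(2+s-s_0)e^{s_0-s}+2\lambda e^{2s/3}.
\]
Let $n\to\infty$, then $s_0\to-\infty$, and finally $s\to-\infty$. This gives $\bar p_2\le\bar p_1$, a contradiction.

So a subsequence converges to some $(b,c)$ with $b>0$ and $c\le c_*(b)$. The solution $\cS_{b,c}$ is complete, and $x_3(s_1)\ge2\eta$ by Step 1. Hence $(b,c)\in\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemmas~\ref{lem:local} and~\ref{lem:proper}, $\Phi\colon\Omega\to\cC$ is a covering map. The set $\Omega$ is connected. The set $\cC$ is simply connected, being the union of the two intersecting open convex sets $\{p_1<p_2\}$ and $\{p_1<p_3\}$. So $\Phi$ is a diffeomorphism.
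\end{proof}

\section{Complete \Sp-invariant shrinkers}\label{s:sp2}

In this section $c=0$, and we rescale so that $\lambda=-\frac94$. The explicit shrinker is then the solution with $b=1$. Write $p=p_1$, so that $p_2=p_3=\frac12(1-p)$, and put $k=-K>0$. Near the singular orbit $\dot p>0$. We treat separately the solutions for which $\dot p$ stays positive and those for which it does not.

\subsection{Monotone solutions}

\begin{prop}\label{prop:monotone}
If $\dot p>0$ throughout the lifetime of $\cS^{-9/4}_{b,0}$, then $b=1$.
\end{prop}

\begin{proof}
Since $p_2=p_3$, Lemma~\ref{lem:extinct} shows that finite extinction requires $p\to0$. So $s_*=\infty$ and $\sigma_1\to\infty$. Put
\[
\rho=(3\sigma_1)^{1/3},\qquad r=\frac{\rho^2}4,\qquad w=\frac{\sigma_2}\rho-\frac r3,\qquad \zeta=\frac\rho{f_1}.
\]
These are chosen so that $w\equiv\zeta\equiv1$ on the explicit shrinker. As $\sigma_1$ and $\sigma_2$ are odd in $t$, $w$ is an analytic function of $r\in[0,\infty)$, with $w(0)=b^2$ and $\zeta(0)=1$. Set
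\[
v=w_r,\qquad I=w+r,\qquad J=I+2rv,\qquad D=w-rv,\qquad Q=2rv_r=-2D_r .
\]
Then $\rho'=\zeta^{-2}$, $\Sigma=2\rho I$, $f_2^2=I\zeta$ and $J=d\sigma_2/d\rho=I\zeta^3$. In particular $I,J>0$ and $w>-r/3$.

Because $p$ increases, its average $x_1$ has positive derivative. So $\sigma_2/\sigma_1=\frac34w/r+\frac14$ has negative derivative, which says that $D>0$.

We have $f_2^2/f_1^2=J/4r$. The equation for $(\log(f_2^2/f_1^2))'$ obtained from \eqref{eq:soliton} therefore becomes
\begin{equation}\label{eq:J}
I\,J_r/J=4-2v-3D\zeta,
\end{equation}
or equivalently
\begin{equation}\label{eq:Q}
Q=(4-2v)\zeta^3-3D\zeta^4-1-3v .
\end{equation}
At $r=0$ this gives $v(0)=\frac35(1-b^2)$.

Now differentiate \eqref{eq:Q}. From $\zeta^3=1+2rv/I$ we get $(\zeta^3)_r=Q/I+2vD/I^2$. Writing $F=4-2v-4D\zeta$, we obtain
\[
Q_r=\Big(\frac32\zeta^4-\frac{3+2\zeta^3}{2r}+\frac FI\Big)Q+\frac{2vDF}{I^2}.
\]
Using \eqref{eq:Q} to eliminate $D$ from $F$ gives $3\zeta^3F=4Q+v(2J+12w+4r)/I$. Hence
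\begin{equation}\label{eq:convex}
Q_r=aQ+\frac{2v^2D\,(2J+12w+4r)}{3I^2J},\qquad a=\frac32\zeta^4-\frac{3+2\zeta^3}{2r}+\frac FI+\frac{8vD}{3IJ}.
\end{equation}

Suppose that $b\ne1$. The inhomogeneous term in \eqref{eq:convex} is nonnegative, and it is positive near $r=0$. Since $a=-\frac5{2r}+O(1)$ there and $Q(0)=0$, it follows that $Q>0$ for all $r>0$. So $v$ increases and $D$ decreases. As $D>0$, we have $\int_0^\infty Q\,dr<\infty$. Since $v<w/r$ and $w/r$ decreases, $v$ has a finite limit $v_\infty$. Moreover $w/r=v+D/r\to v_\infty$, so $v_\infty\ge-\frac13$.

If $v_\infty>-\frac13$, then $I/r$, $J/r$ and $\zeta$ have positive limits, and therefore so does $a$. Then $Q$ is eventually increasing, which contradicts its integrability.

If $v_\infty=-\frac13$, then $J=D+r(1+3v)<D$ is bounded, $I/r\to\frac23$ and $\zeta\to0$. But then \eqref{eq:J} gives $rJ_r/J\to7$, so $J$ is unbounded. This contradiction shows that $b=1$.
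\end{proof}

\subsection{Solutions with a turning point}

\begin{prop}\label{prop:turn}
If $\dot p$ vanishes at some time, then $s_*<\infty$.
\end{prop}

\begin{proof}
Here $h=f_1(1-p)$ and $\dot p=k(p-x_1)+2p(1-p)(1-3p)$. Put
\[
W=-\frac{\dot p}{p(1-p)},\qquad \xi=\frac{9\sigma_1}{4f_1}>0,\qquad \nu=\frac k{1-p}>0,\qquad n=2(1-3p),
\]
and $U=\xi-\nu$. Then
\[
U=\frac{k(x_1-p)}{p(1-p)}=W+n .
\]
From \eqref{eq:h} we get $\dot f_1/f_1=\frac13(1-W)$, and hence
\begin{equation}\label{eq:UW}
\begin{gathered}
\dot\xi=\nu-\tfrac13(1-W)\xi,\qquad \dot U=kW-\tfrac13(1-W)U,\\
\dot W=\big(k-6p(1-p)\big)W-\tfrac13(1-W)U .
\end{gathered}
\end{equation}
Let $s_0$ be the first zero of $W$. There $p>x_1$, so $U<0$ and $\dot W>0$. Let $(s_0,s_1)$ be the maximal interval on which $W>0$. On it put $\theta=U/W=1+n/W$. Using $1-p=\frac23+\frac16(\theta-1)W$, we obtain from \eqref{eq:UW}
\[
\dot\theta=\tfrac13\theta(\theta+3)-\tfrac23\xi(\theta-1)-\tfrac16\xi W(\theta-1)^2,\qquad
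\dot\xi=\tfrac23\xi+W\big(\tfrac13\xi-\theta\big).
\]

\emph{Step 1: on $(s_0,s_1)$ we have}
\begin{equation}\label{eq:barrier}
\theta+3<\tfrac85\xi .
\end{equation}
This holds near $s_0$, where $\theta\to-\infty$. At a point of equality,
\[
\tfrac85\dot\xi-\dot\theta=\tfrac2{15}\xi(\theta+3)+W\big(\tfrac16\xi(\theta-1)^2+1-\tfrac{19}{15}\theta\big).
\]
It suffices to show that this is positive. That is clear if $\theta\le0$. If $\theta>0$, we use $\xi>U=\theta W$ in the first term to see that the expression exceeds
\[
W\big(\tfrac1{15}(2\theta-3)(\theta-5)+\tfrac5{48}(\theta+3)(\theta-1)^2\big).
\]
For $\theta\le\frac32$ both summands are nonnegative. For $\theta\ge\frac32$ their sum is nonnegative, because $(\theta-1)^2\ge2\theta-3$ and $\frac5{48}(\theta+3)>\frac1{15}(5-\theta)$. This proves \eqref{eq:barrier}.

\emph{Step 2: $s_1=s_*$.} Otherwise $W(s_1)=0$ and $\dot W(s_1)\le0$, so $U(s_1)\ge0$. But \eqref{eq:barrier} gives $U<(\frac85\xi-3)W$, so $U(s_1)\le0$. Thus $U$ and $W$ both vanish at $s_1$. By \eqref{eq:UW} they vanish identically, a contradiction.

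\emph{Step 3: $s_*<\infty$.} Suppose that $s_*=\infty$. Then $p$ decreases to a limit $p_\infty$. We use
\[
\dot W/W=(1-p)\nu-6p(1-p)+\tfrac13U-\tfrac13\theta .
\]

First suppose that $p_\infty>0$. Then $\int^\infty W\,ds<\infty$, and $k,\nu\to\infty$ by \eqref{eq:h}. If $p_\infty\ge\frac13$, then $\theta<1$ and $U>-4$, so $\dot W/W\ge k-4$. If $p_\infty<\frac13$, then \eqref{eq:barrier} and $U<W+2$ give $\dot W/W\ge\frac2{15}\nu-\frac15W-2$ for large $s$. In both cases $W\to\infty$, which contradicts its integrability.

Now suppose that $p_\infty=0$, so that $n\to2$. We have $\dot W\ge\frac13(W-1)(W+n)-6pW$, and $W$ does not blow up in finite time. Hence $\limsup W\le1$. Therefore $U\le3+o(1)$ and $\theta\ge3-o(1)$, and \eqref{eq:barrier} gives $\xi\ge\frac{15}4-o(1)$. Using $\nu=\xi-U$ and \eqref{eq:barrier} once more,
\[
\dot W/W>\big(\tfrac7{15}-p\big)\xi-\big(\tfrac23-p\big)U-6p+1\ge\tfrac34-o(1).
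\]
Again $W\to\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
By Proposition~\ref{prop:HN}, a complete \Sp-invariant shrinker is a rescaling of some $\cS^{-9/4}_{b,0}$. If $b\ne1$, then Propositions~\ref{prop:monotone} and~\ref{prop:turn} give $s_*<\infty$. By Lemma~\ref{lem:extinct} the solution is then incomplete.
\end{proof}

Since $p_2=p_3$ when $c=0$, the proof shows that
\begin{equation}\label{eq:U1}
(b,0,\lambda)\in\cU_1\qquad\text{whenever $\lambda<0$ and $\lambda b^2\ne-\tfrac94$.}
\end{equation}

\section{Complete \SU-invariant shrinkers}\label{s:su3}

For $c=0$ it is $p_1$ that vanishes at the extinction time, while for large $c$ it is $p_3$. Some intermediate solution must avoid extinction altogether. The main work is to show that such a solution is complete, that is, its orbits cannot reach infinite volume within finite distance.

\begin{prop}\label{prop:complete}
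If $\lambda<0$ and $s_*=\infty$, then $t_*=\infty$ and the vector field $X$ is complete.
\end{prop}

\begin{proof}
Put $k=-K=|\lambda|h^2$. While $\sigma_i\le0$, \eqref{eq:xp} gives $\dot p_i\ge4p_i(\frac13-p_i)$. If this held forever, $p_i$ would be bounded away from $0$ and $\sigma_i\to\infty$, which is absurd. So from some time on all $\sigma_i$ and $y_i$ are positive, and we consider only such times. Since $\sum p_iy_i=k$, we have $p_iy_i\le k$ and $\min y_i\le k$. By \eqref{eq:y},
\begin{equation}\label{eq:ydiff}
\tfrac d{ds}(y_i-y_j)=(y_i-y_j)\big(\tfrac13(y_i+y_j)-\tfrac23y_l+4|p|^2-3+k\big)+4(p_iy_i-p_jy_j).
\end{equation}

\emph{Step 1: $h$ does not tend to $0$.} Suppose that it does. Let $y_{\max}$ be the largest of the $y_i$, and let $\Gamma$ be the gap between the two largest. Both are locally Lipschitz. By \eqref{eq:ydiff}, almost everywhere
\[
\dot\Gamma\ge\Gamma\big(\tfrac13\Gamma-3\big)-4k .
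\]
As $\Gamma$ does not blow up in finite time, $\Gamma\le10$ for large $s$. Then \eqref{eq:y} gives $\dot y_{\max}\le k+y_{\max}(13-\frac13y_{\max})$, so all $y_i$ are bounded.

By \eqref{eq:h}, $y_i=4|\lambda|\sigma_ip_jp_l/h$, and $\sigma_i$ is increasing. So $p_jp_l\to0$ for every pair, and $p$ converges to a vertex of the triangle. Relabel so that $p_1\to1$. Then $y_1\to0$, and \eqref{eq:ydiff} reads
\[
\tfrac d{ds}(y_2-y_3)=(y_2-y_3)\big(1+\tfrac13(y_2+y_3)\big)+o(1).
\]
Boundedness forces $y_2-y_3\to0$. Now \eqref{eq:y} gives $\dot y_2=y_2(1-\frac13y_2)+o(1)$, so $\limsup\bar y\le6$. But then $\dot h/h\ge1-o(1)$, which contradicts $h\to0$.

\emph{Step 2: $t_*=\infty$.} By Step 1 there are $\eta>0$ and $s_n\to\infty$ with $h(s_n)\ge2\eta$. By \eqref{eq:y}, $\dot h/h\le3+|\lambda|h^2$. So $h\ge\eta$ on an interval of fixed length ending at each $s_n$, and $t_*=\int h\,ds=\infty$.

\emph{Step 3: $X$ is complete.} Since $u=\bar y/3h>0$, we must show that
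\[
\int^\infty\frac{dt}u=\frac3{|\lambda|}\int^\infty\frac k{\bar y}\,ds=\infty .
\]
Suppose first that $\liminf k>0$. By \eqref{eq:y},
\[
\frac23\,\frac{\bar y}k=\frac d{ds}\Big(\frac1k\Big)+\frac{2(4|p|^2-1+k)}k,
\]
so $\int^s\bar y/k=O(s)$. The Cauchy--Schwarz inequality then shows that $\int^s k/\bar y$ grows at least linearly.

Otherwise, by Step 1, there is an $\eta\le\frac12$ such that $k$ rises from $\eta$ to $2\eta$ infinitely often. Wherever $k\le1$ and $\dot k\ge0$, \eqref{eq:y} gives $\bar y\le12$ and $\dot k\le8k$, so $k/\bar y\ge\dot k/96$. Each rise therefore contributes at least $\eta/96$ to $\int k/\bar y\,ds$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Fix $\lambda<0$ and $b>0$ with $\lambda b^2\ne-\frac94$. By Lemma~\ref{lem:extinct}, the three sets $\{c\ge0:(b,c,\lambda)\in\cU_l\}$ are disjoint and open in $[0,\infty)$. The first contains $0$ by \eqref{eq:U1}, and the third contains all large $c$. Since $[0,\infty)$ is connected, some $c>0$ lies in none of them. For this $c$ we have $s_*=\infty$, and Proposition~\ref{prop:complete} applies.
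\end{proof}

\end{document}
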